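\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\def\qed{\hfill$\Box$}
\newcommand{\la}{\lambda}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Pol}{\mathrm{Po}(\la)}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Sharp Entropy Bounds in the Law of Small Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a sum of independent binary random variables with parameters
$p_i$. Write $\la$ and $\sigma^2$ for its mean and variance, and
$\theta=1-\sigma^2/\la$. Three results are proved about the relative
entropy $D$ between the law of $S$ and the Poisson($\la$) law.
First, for all values of the parameters,
$$D\leq\frac12\log\frac{1}{1-\theta^2}+\frac23\theta^3 .$$
This improves the explicit bounds of Kontoyiannis, Harremo\"es and Johnson
and of Zacharovas and Hwang. Second, for $\theta\leq 1/50$ the best
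possible bound in terms of $\theta$ is shown to be
$$D\leq\theta+(1-\theta)\log(1-\theta),$$
with equality only when there is a single summand. Third, uniformly in all
the parameters,
$$D=\frac12\Big[\log\frac{1}{1-\theta}-\theta\Big]
+O\Big(\frac{\theta^2\max_ip_i}{\sigma^2}\Big),$$
and the order of the error is optimal. The first two results are based on
an integral formula for the $\chi^2$ distance. The third is based on a
pointwise linearization of the scaled score function.
\end{abstract}

{\bf Keywords: } Poisson approximation, relative entropy, $\chi^2$ distance,
scaled Fisher information, thinning, sharp constants

\section{Introduction}

Suppose $S=X_1+\cdots+X_n$, where the $X_i$ are independent Bernoulli
random variables whose parameters $p_i=1-q_i\in(0,1]$ are not all equal
to one. Let $P$ be the distribution of $S$, and put
$$\la=\sum_{i}p_i,\qquad \sigma^2=\sum_{i}p_iq_i,\qquad
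\theta=\frac1\la\sum_{i}p_i^2=1-\frac{\sigma^2}{\la},\qquad
p_*=\max_ip_i .$$
By the law of small numbers, $P$ is close to the Poisson distribution
$\Pol$ when the $p_i$ are small; see \cite{BHJ}. With $\Po_\la(k)$ denoting
the Poisson probabilities and $\log$ the natural logarithm, we measure the
error by the relative entropy and the $\chi^2$ distance,
$$D=D(P\|\Pol)=\sum_kP(k)\log\frac{P(k)}{\Po_\la(k)},\qquad
\chi^2=\sum_k\frac{P(k)^2}{\Po_\la(k)}-1 .$$

The main theorem of Kontoyiannis, Harremo\"es and Johnson \cite{KHJ} is the
inequality
\begin{equation}
D\leq\frac1\la\sum_{i=1}^n\frac{p_i^3}{1-p_i}.
\label{eq:KHJ}
\end{equation}
It was later found that the size of $D$ is governed by $\theta$. The lower
bound of \cite{HJK} and the upper bound of Zacharovas and Hwang \cite{ZH}
give
\begin{equation}
\frac{\theta^2}{4}\leq D\leq\chi^2\leq
2(\sqrt e-1)^2\frac{\theta^2}{(1-\theta)^3},
\label{eq:ZH}
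\end{equation}
where $2(\sqrt e-1)^2\approx0.84$. Bobkov, Chistyakov and G\"otze
\cite{BCG1}\cite{BCG2} then showed that $D$ lies between two absolute
multiples of
\begin{equation}
\theta^2\Big(1+\log\frac{\max\{1,\la\}}{\max\{1,\sigma^2\}}\Big).
\label{eq:BCG}
\end{equation}
These results settle the order of magnitude, but they leave three questions:
\begin{itemize}
\item[$(a)$] Is there an explicit bound with the right leading constants both
as $\theta\to0$ and as $\theta\to1$?
\item[$(b)$] Which sum is farthest from the Poisson law for a given $\theta$?
\item[$(c)$] What is the actual asymptotic value of $D$ for arbitrary $p_i$?
\end{itemize}

Let $I_0$ be the modified Bessel function, let
$\eta=\max_{y>0}\sqrt y\,e^{-y}I_0(y)\approx0.4688$ be the constant of
Baillon, Cominetti and Vaisman \cite{BCV}, and put $\kappa=\pi\eta^2<0.7$.
In Section~\ref{s:general} we answer $(a)$:

\medskip\noindent
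{\em Theorem 1. Poisson Approximation in Terms of Mean and Variance}:
For all $n$ and all $p_1,\ldots,p_n$,
\begin{equation}
D\leq\log(1+\chi^2)\leq\min\Big\{
\frac12\log\frac{1}{1-\theta^2}+\frac23\theta^3,\;\;
\frac12\log\frac{\kappa}{\theta(1-\theta)}\Big\}.
\label{eq:main1}
\end{equation}
Neither $2/3$ nor $\kappa$ can be decreased in the second inequality.

\medskip

The first expression in the minimum is at most
$\frac23\theta^2/(1-\theta)$, whereas by Jensen's inequality the right side
of (\ref{eq:KHJ}) is at least $\theta^2/(1-\theta)$. Hence (\ref{eq:main1})
is always strictly smaller than the upper bounds in (\ref{eq:KHJ}) and
(\ref{eq:ZH}). It behaves like $\theta^2/2$ as $\theta\to0$ and like
$\frac12\log\frac1{1-\theta}$ as $\theta\to1$. The next two theorems show
that $D$ itself attains both rates.

For small $\theta$ we also answer $(b)$:

\medskip\noindent
{\em Theorem 2. The Worst Case}:
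If $\theta\leq1/50$, then
\begin{equation}
D\leq D(\mathrm{Bern}(\theta)\|\Po(\theta))=\theta+(1-\theta)\log(1-\theta),
\label{eq:main2}
\end{equation}
with equality if and only if $n=1$.

\medskip

Thus, in this range, no bound depending only on $\theta$ can improve on
(\ref{eq:main2}). The threshold $1/50$ has not been optimized, but some
restriction is necessary; see Example~1.

To answer $(c)$, define
$$\psi(\theta)=\log\frac1{1-\theta}-\theta
=\frac{\theta^2}{2}+\frac{\theta^3}{3}+\cdots,$$
and note that $\frac12\psi(\theta)$ is the relative entropy
$D(N(\la,\sigma^2)\|N(\la,\la))$ between two Gaussians. In
Section~\ref{s:score} we prove:

\medskip\noindent
{\em Theorem 3. The Asymptotic Value of the Relative Entropy}:
There is an absolute constant $C$ such that, for all $n$ and all
$p_1,\ldots,p_n$,
\begin{equation}
-\frac{\theta^3}{6\sigma^2}\;\leq\;D-\frac12\psi(\theta)\;\leq\;
C\,\frac{p_*\theta^2}{\sigma^2}.
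\label{eq:main3}
\end{equation}
In particular, $D=\frac12\psi(\theta)\,[1+O(p_*/\sigma^2)]$.

\medskip

The ratio $p_*/\sigma^2$ tends to zero in the classical setting, where $\la$
is fixed and $p_*\to0$. It also does so whenever $\sigma^2\to\infty$, even if
$\theta\to1$ or some $p_i$ equal one. In all these cases Theorem~3 replaces
the order estimate (\ref{eq:BCG}) by an asymptotic equality. Its lower half
improves the one in (\ref{eq:ZH}) whenever $\sigma^2\geq1$. We do not compute
$C$.

The closest earlier results to Theorem~3 concern equal $p_i$. For the
binomial law, Harremo\"es and Ruzankin \cite{HR} identified the rate
$\theta^2/4$, and Adell, Lekuona and Yu \cite{ALY} obtained a full expansion
with leading term $\frac12\psi(\theta)$. They use a closed form for the ratio
of consecutive binomial probabilities, and Proposition~2 below is our
substitute for it. For unequal $p_i$, the asymptotic relation
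$\chi^2\sim\theta^2/2$ is due to Borisov and Vorozheikin \cite{BV}, under a
restriction on $\la$. Refinements of it appear in \cite{ZH}, and a
Chen--Stein approach to $\chi^2$ in \cite{Z}.

Several of our tools are borrowed. Formula (\ref{eq:CP}) is the
Charlier--Parseval identity of \cite{ZH}. The reduction to equal coefficients
by H\"older's inequality goes back to Haagerup \cite{Haagerup} and Ball
\cite{Ball}; see \cite{MMR} for its use with Bernoulli sums. The scaled score
function comes from \cite{KHJ}, and the derivative of relative entropy under
thinning from Yu \cite{Yu}; see also \cite{Kav}.

\section{General Bounds and the Worst Case}
\label{s:general}

We begin with some notation. Let $Z\sim\Pol$, $f=P/\Po_\la$, $h=f-1$, and
$\phi(y)=y\log y-y+1$, so that $D=E\phi(f(Z))$ and $\chi^2=E[h(Z)^2]$.
We will use the elementary inequalities
\begin{align}
\frac{y^2}{2}-\frac{y^3}{6}\leq\phi(1+y)&\leq\min\{y^2,|y|^{3/2}\},
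&&y\geq-1,\label{eq:phi1}\\
\frac y2\log(1+y)\leq\phi(1+y)&\leq\frac{y^2}{2},&&y\geq0.\label{eq:phi2}
\end{align}

Put $a_i=p_i/\sqrt{\la\theta}$, so that $\sum_ia_i^2=1$, and define
$$F(z)=\prod_{i=1}^n(1+a_iz)e^{-a_iz}=\sum_{k\geq0}c_kz^k .$$
The generating function $G(\zeta)=E[\zeta^S]$ then satisfies
$G(1+w)=e^{\la w}F(\sqrt{\la\theta}\,w)$. For $s>0$, let $\gamma_s$ be the
probability measure on $\mathbb C$ with density $(\pi s)^{-1}e^{-|z|^2/s}$.
The monomials are orthogonal in $L^2(\gamma_s)$, with $\|z^k\|^2=k!\,s^k$.
Therefore
$$\Lambda(s):=\int|F|^2\,d\gamma_s=\sum_{k\geq0}b_ks^k,
\qquad\text{where }b_k=k!\,c_k^2 .$$
For the same reason, $1+\chi^2=e^\la\int|G|^2\,d\gamma_{1/\la}$, and the
substitution $\zeta=1+z/\sqrt{\la\theta}$ turns this into
\begin{equation}
1+\chi^2=\Lambda(\theta).
\label{eq:CP}
\end{equation}
We first bound $\Lambda(s)$ in a way that is accurate near $s=1$. The
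positivity of the $b_k$ then lets us transfer that bound to small $s$.

\medskip\noindent
{\em Lemma 1. }
For $0<s<1$ we have $\Lambda(s)\leq\sqrt{\kappa/(s(1-s))}$.

\smallskip\noindent
{\em Proof. }
By H\"older's inequality with exponents $1/a_i^2$, it is enough to prove the
same bound for
$$\Lambda_m=\int\Big|\Big(1+\frac{z}{\sqrt m}\Big)e^{-z/\sqrt m}\Big|^{2m}
d\gamma_s(z),$$
for every real $m\geq1$. Writing $1+z/\sqrt m=ue^{i\tau}$ gives
$$\Lambda_m=\frac{2m}{s}\int_0^\infty u^{2m+1}e^{-2m(u-1)-m(u-1)^2/s}
\Big[\frac1{2\pi}\int_{-\pi}^{\pi}e^{-y(1-\cos\tau)}d\tau\Big]du,$$
where $y=2mu(1-s)/s$. The bracket equals $e^{-y}I_0(y)\leq\eta/\sqrt y$.
Since $s<1$, the exponent outside the bracket is at most $m-mu^2$. Hence
$$\Lambda_m\leq\eta\sqrt{\frac{2m}{s(1-s)}}\;e^m\int_0^\infty
u^{2m+1/2}e^{-mu^2}du=\frac{\eta\,e^{\omega(m)}}{\sqrt{2s(1-s)}},$$
where $\omega(m)=\log\Gamma(m+\frac34)+m-(m+\frac14)\log m$.

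It remains to show that $e^{\omega(m)}\leq\sqrt{2\pi}$. By Stirling's formula
this is the limit as $m\to\infty$, so it suffices to show that
$$d(m):=\omega(m+1)-\omega(m)
=1+\log(m+\tfrac34)+(m+\tfrac14)\log m-(m+\tfrac54)\log(m+1)$$
is nonnegative for $m\geq1$. We have $d(\infty)=0$ and
$$d''(m)=\frac{4m^2-6m-9}{4m^2(m+1)^2(4m+3)^2}.$$
Let $m_0$ be the positive root of the numerator. On $[m_0,\infty)$ the
function $d$ is convex with limit zero, so it is nonnegative there. On
$[1,m_0]$ it is concave, and $d(1)>0$ because
$e^4>54.598>2^{17}/7^4$. So it is nonnegative there too.
\qed

\medskip\noindent
{\em Lemma 2. }
For $0<s\leq4/5$,
$$\Lambda(s)\leq B(s):=1+\tfrac12s^2+\tfrac23s^3+\tfrac38s^4
+\tfrac2{15}s^5+0.93\,s^6 .$$

\noindent
{\em Proof. }
Let $\mu_j=\sum_ia_i^j$. Near the origin,
\begin{equation}
\log F(z)=-\frac{z^2}{2}+\sum_{j\geq3}(-1)^{j-1}\frac{\mu_j}{j}z^j,
\qquad 0<\mu_j\leq1 .
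\label{eq:logF}
\end{equation}
Exponentiating, we find $b_0=1$, $b_1=0$, $b_2=\frac12$, and
$$b_3=\tfrac23\mu_3^2\leq\tfrac23,\qquad
b_4=\tfrac38(1-2\mu_4)^2\leq\tfrac38,\qquad
b_5=\tfrac2{15}(6\mu_5-5\mu_3)^2 .$$
Jensen's inequality with weights $a_i^2$ gives $\mu_5\geq\mu_3^3$, and clearly
$\mu_5\leq\mu_3$. So, with $y=\mu_3^2\in(0,1]$,
\begin{equation}
b_3+b_5\leq\tfrac2{15}\,y\big[5+\max\{1,(5-6y)^2\}\big]\leq\tfrac45,
\label{eq:b35}
\end{equation}
where we used $6-y[5+(5-6y)^2]=6(1-y)(1-4y+6y^2)\geq0$.

Let $b_k^*$ be the coefficients of $B$, and put
$\Sigma_K=\sum_{k\leq K}(b_k^*-b_k)(4/5)^k$. For $K\leq4$, each term of
$\Sigma_K$ is nonnegative. By (\ref{eq:b35}),
$\Sigma_5\geq(4/5)^5(\frac45-b_3-b_5)\geq0$. For $K\geq6$,
$\Sigma_K\geq B(4/5)-\Lambda(4/5)>0$, since $B(4/5)>2.1$ and
$\Lambda(4/5)<2.1$ by Lemma~1. Summation by parts now gives
$$B(s)-\Lambda(s)=(1-x)\sum_{K\geq0}\Sigma_Kx^K\geq0,\qquad x=5s/4<1 .$$
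\qed

\medskip\noindent
{\em Proof of Theorem 1. }
Jensen's inequality gives $D\leq\log(1+\chi^2)$, and the bound involving
$\kappa$ is (\ref{eq:CP}) combined with Lemma~1. We must also show that
$\Lambda(\theta)\leq e^{2\theta^3/3}(1-\theta^2)^{-1/2}$.
For $\theta\geq4/5$ this follows from Lemma~1, because
$\kappa(1+\theta)/\theta<1.6<1+\frac43\theta^3$. For $\theta\leq4/5$ it follows
from Lemma~2, because
\begin{align*}
\frac{e^{2\theta^3/3}}{\sqrt{1-\theta^2}}
&\geq\big(1+\tfrac23\theta^3+\tfrac29\theta^6\big)
\big(1+\tfrac12\theta^2+\tfrac38\theta^4+\tfrac5{16}\theta^6\big)\\
&\geq B(\theta)+\theta^5\big(\tfrac15-\tfrac25\theta+\tfrac14\theta^2\big)
\;\geq\;B(\theta).
\end{align*}

When $n=1$ we have
$\log(1+\chi^2)=\theta+\log(1-\theta+\theta^2)
=\frac12\theta^2+\frac23\theta^3+O(\theta^4)$, so $2/3$ is optimal.
For $\kappa$, take every $p_i=1-y/(2n)$, where $y$ attains the maximum in the
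definition of $\eta$. For fixed $j$, as $n\to\infty$,
$P(n-j)\to\Po_{y/2}(j)$ and $\Po_\la(n-j)\sim(2\pi n)^{-1/2}$. Since
$\sum_j\Po_{y/2}(j)^2=e^{-y}I_0(y)$, Fatou's lemma gives
$\liminf\theta(1-\theta)(1+\chi^2)^2\geq\pi\eta^2$.
\qed

\medskip

Theorem~1 is not intended for the degenerate limit $\sigma^2\to0$ with $\la$
fixed. There the estimate $f(k)\leq e\sqrt k$, $k\geq1$, from \cite{BCG2}
already gives $D\leq1+\frac12\log(1+\la)$.

For Theorem~2, the passage from $\chi^2$ to $D$ must be made more carefully.
When $\la$ is very small we use log-concavity instead. Otherwise we show that
$D$ falls short of $\chi^2$ by a definite amount.

\medskip\noindent
{\em Proof of Theorem 2. }
The right side of (\ref{eq:main2}) is
$\phi(1-\theta)=\sum_{j\geq2}\theta^j/(j(j-1))$, and it equals $D$ when $n=1$.
Assume $n\geq2$, so that $u:=\theta/\la<1$. We prove strict inequality in
three cases.

\smallskip\noindent
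{\em Case 1: $\la^2\leq\theta/8$. }
Here $8\la\leq u<1$. By Newton's inequalities $k!P(k)$ is log-concave, so
$g=\log f$ is concave on $\{0,\ldots,n\}$. Consequently
$$g(k)\leq g(0)+k[g(1)-g(0)]+(k-1)_+[g(2)-2g(1)+g(0)].$$
With $R_j=\sum_i(p_i/q_i)^j$, direct calculation gives
\begin{equation}
g(0)=-\sum_i\psi(p_i),\qquad \frac{f(1)}{f(0)}=\frac{R_1}{\la},\qquad
\frac{f(2)f(0)}{f(1)^2}=1-\frac{R_2}{R_1^2}.
\label{eq:f012}
\end{equation}
Therefore $D=Eg(S)\leq T_1+T_2$, where
$$T_1=\la\log\frac{R_1}{\la}-\sum_i\psi(p_i),\qquad
T_2=E[(S-1)_+]\,\log\Big(1-\frac{R_2}{R_1^2}\Big).$$

Let $\avg{\cdot}$ denote the average over $i$ with weights $p_i/\la$, so that
$\avg p=\theta$. Since $\psi(p)/p$ is convex,
$\sum_i\psi(p_i)\geq\la\psi(\theta)/\theta$. Since $p_i\leq\la$,
$$\frac{R_1}{\la}=1+\avg{p/q}\leq1+\frac{\theta}{1-\la}
=\frac1{1-\theta}\Big[1+\frac{\theta(\la-\theta)}{1-\la}\Big].$$
Using $\theta\log\frac1{1-\theta}-\psi(\theta)=\phi(1-\theta)$, we obtain
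$T_1\leq\phi(1-\theta)/u+\la^3u(1-u)/(1-\la)$. As
$\phi(1-\theta)\leq\frac12\theta^2(1+\theta)$, it follows that
$$T_1-\phi(1-\theta)\leq\frac{\la^2u(1-u)}{2}
\Big[1+\theta+\frac{2\la}{1-\la}\Big].$$

Next, $p$ and $1/q^2$ increase together, so
$\avg{p/q^2}\geq\theta\avg{1/q^2}\geq\theta\avg{1/q}^2$. This says that
$R_2/R_1^2\geq u$. Moreover,
$$E(S-1)_+\geq E\binom S2-E\binom S3\geq\Big(1-\frac\la3\Big)E\binom S2
=\Big(1-\frac\la3\Big)\frac{\la^2(1-u)}{2}.$$
Since $\log(1-u)\leq-u(1+u/2)$, we conclude that
$$D-\phi(1-\theta)\leq\frac{\la^2u(1-u)}{2}\Big[1+\theta+\frac{2\la}{1-\la}
-\Big(1-\frac\la3\Big)\Big(1+\frac u2\Big)\Big].$$
The bracket is at most $\la(1+\frac{16}7+\frac12)-\frac u2$, which is negative
because $u\geq8\la$.

\smallskip

For the other two cases, (\ref{eq:phi1}) and (\ref{eq:phi2}) give
$D\leq\chi^2-\frac12E[h(Z)_+^2]$, and Lemma~2 gives
$\chi^2\leq\frac12\theta^2+0.675\,\theta^3$. Since
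$\phi(1-\theta)>\frac12\theta^2+\frac16\theta^3$, it is enough to prove that
\begin{equation}
E[h(Z)_+^2]\geq1.1\,\theta^3 .
\label{eq:gain}
\end{equation}

\noindent
{\em Case 2: $\sqrt{\theta/8}<\la\leq1/2$. }
Here $\la\geq2.5\,\theta$ and $p_*\leq\sqrt{\la\theta}\leq0.1$, so
$\psi(p_i)\leq\frac59p_i^2$. By Jensen's inequality,
$R_1/\la=\avg{1/q}\geq1/(1-\theta)\geq e^\theta$. Hence (\ref{eq:f012}) gives
$h(1)\geq\log f(1)\geq\theta(1-\frac59\la)$; a similar estimate appears in
\cite{DW}. Keeping only the term $Z=1$,
$$E[h(Z)_+^2]\geq\la e^{-\la}\big(1-\tfrac59\la\big)^2\theta^2 .$$
The coefficient of $\theta^2$ is at least $0.8\la\geq2\theta$ if $\la\leq0.1$,
and at least $0.3\la\geq1.5\,\theta$ if $0.1\leq\la\leq0.5$. This proves
(\ref{eq:gain}).

\smallskip\noindent
{\em Case 3: $\la>1/2$. }
Choose $\tau$ with $1-\cos\tau=1/\la$, and put $w=e^{i\tau}-1$ and
$z=\sqrt{\la\theta}\,w$. Then $|e^{\la w}|=e^{-1}$ and
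$|z|^2=2\theta\leq1/25$. By (\ref{eq:logF}),
$$\Big|\log F(z)+\frac{z^2}{2}\Big|\leq\frac{|z|^3}{3(1-|z|)}\leq\frac\theta6,$$
so $L=|\log F(z)|$ lies in $[\frac56\theta,\frac76\theta]$, and
$|F(z)-1|\geq L-L^2\geq0.81\,\theta$. Because $Eh(Z)=0$,
$$2E[h(Z)_+]=E|h(Z)|\geq\big|E[h(Z)e^{i\tau Z}]\big|
=|G(1+w)-e^{\la w}|\geq\frac{0.81\,\theta}{e}.$$
Thus $E[h(Z)_+^2]\geq(0.81\,\theta/(2e))^2\geq0.022\,\theta^2\geq1.1\,\theta^3$,
which is (\ref{eq:gain}).
\qed

\section{Tighter Bounds via the Scaled Score Function}
\label{s:score}

To find the exact size of $D$ we return to the point of view of \cite{KHJ}.
Suppose for now that $p_*<1$, so that $P>0$ on $\{0,\ldots,n\}$. On this set,
the scaled score function and the scaled Fisher information are
$$\rho(k)=\frac{(k+1)P(k+1)}{\la P(k)}-1,\qquad K(S)=\la E[\rho(S)^2].$$
The subadditivity of $K$, proved in \cite[Proposition~3]{KHJ}, gives
\begin{equation}
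K(S)\leq\frac1\la\sum_i\frac{p_i^3}{1-p_i}.
\label{eq:K}
\end{equation}
We work mainly with the related quantity
$$\Phi(S)=\la E\phi(1+\rho(S))=\la D(P^\#\|P),\qquad
P^\#(k)=\frac{(k+1)P(k+1)}{\la}.$$
The following identity is known \cite{Yu}\cite{Kav}. A short proof is included
in Section~3.2.

\medskip\noindent
{\em Proposition 1. Relative Entropy and $\Phi$}:
Let $p_*\leq1$, and let $S_t$ be a sum of independent Bernoulli($tp_i$) random
variables. Then
\begin{equation}
D=\int_0^1\Phi(S_t)\,\frac{dt}{t}.
\label{eq:int}
\end{equation}

Since $\Phi\leq K$, inserting (\ref{eq:K}) in (\ref{eq:int}) already gives
$D\leq\la^{-1}\sum_ip_i\psi(p_i)$, which is at most half the right side of
(\ref{eq:KHJ}). But (\ref{eq:K}) can be of the wrong order when the $p_i$ are
unequal, so more is needed.

\subsection{Results}

Write $v_i=p_iq_i$ and $\epsilon=p_*/\sigma^2$. For $0\leq k\leq n$ define
$$\Gamma_i(k)=\frac{E[X_i-p_i\mid S=k]}{v_i}.$$
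The key step is to show that all these functions are close to one and the same
linear function.

\medskip\noindent
{\em Proposition 2. Linearization of the Score}:
If $p_*<1$, then $\rho=-\la^{-1}\sum_ip_i^2\,\Gamma_i$. Moreover, for every $i$
and every $0\leq k\leq n$,
\begin{equation}
\Big|\Gamma_i(k)-\frac{k-\la}{\sigma^2}\Big|\leq
\epsilon\Big[1+\big(|k-\la|+\sigma+1\big)|\Gamma_i(k)|\Big].
\label{eq:lin}
\end{equation}

This leads to matching upper and lower estimates for $\Phi$.

\medskip\noindent
{\em Proposition 3. Two-Sided Bounds for $\Phi$}:
If $p_*<1$, then
\begin{equation}
\Phi(S)\geq\frac{\theta^2}{2(1-\theta)}\Big[1-\frac{\theta}{3\sigma^2}\Big].
\label{eq:Philow}
\end{equation}
If in addition $\epsilon\leq1/256$, then, with an absolute constant $C_1$,
\begin{equation}
\Phi(S)\leq\frac{\theta^2}{2(1-\theta)}
\Big[1+C_1\epsilon\Big(\frac{1-\theta}{1-p_*}\Big)^{3/4}\Big].
\label{eq:Phiup}
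\end{equation}

The leading term is half of the Cram\'er--Rao lower bound for $K(S)$ given in
\cite{KHJ}. The exponent $3/4$ matters only in that it is less than one, which
makes the error integrable in (\ref{eq:int}).

\medskip\noindent
{\em Proof of Theorem 3. }
For $S_t$, the parameters $\la,\theta,p_*$ are replaced by
$t\la,t\theta,tp_*$, and $\epsilon$ by $p_*/(\la(1-t\theta))\leq\epsilon$.
Note that
$$\int_0^1\frac{t\theta^2}{1-t\theta}\,dt=\psi(\theta).$$
By (\ref{eq:int}) and (\ref{eq:Philow}),
$$D\geq\frac12\psi(\theta)-\frac{\theta^3}{6\la}\int_0^1\frac{dt}{(1-t\theta)^2}
=\frac12\psi(\theta)-\frac{\theta^3}{6\sigma^2}.$$

If $\epsilon\leq1/256$, then (\ref{eq:Phiup}) applies to every $S_t$ with
$t<1$, and
$$D-\frac12\psi(\theta)\leq\frac{C_1p_*\theta^2}{2\la}\int_0^1
\Big(\frac{1-t\theta}{1-t}\Big)^{3/4}\frac{dt}{(1-t\theta)^2}
=2C_1\epsilon\theta^2,$$
where the substitution $w=(1-t)/(1-t\theta)$ shows that the integral equals
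$4/(1-\theta)$. If $\epsilon>1/256$, then Theorem~1 gives
$$D-\tfrac12\psi(\theta)\leq\tfrac12[\theta-\log(1+\theta)]+\tfrac23\theta^3
\leq\theta^2\leq256\,\epsilon\theta^2 .$$
The last assertion of the theorem follows from $\theta\leq p_*$ and
$\psi(\theta)\geq\theta^2/2$.
\qed

\medskip\noindent
{\em Example 1. }
Let all $p_i=p$, so that $\theta=p$. For fixed $p\in(0,1)$, the expansion in
\cite{ALY} reads
$$D=\frac12\psi(p)+\frac{p^2}{12(1-p)n}+O(n^{-2}).$$
The second term is exactly $p_*\theta^2/(12\sigma^2)$, so the order of the
error in Theorem~3 is optimal at every value of $\theta$. Also,
$\frac12\psi(0.9)>0.70$, while the right side of (\ref{eq:main2}) at
$\theta=0.9$ is less than $0.67$. So Theorem~2 does not extend to all $\theta$.

\medskip\noindent
{\em Example 2. }
If $p_i=1/\sqrt{i+1}$, as in \cite{ZH}, then $\theta\sim(\log n)/(2\sqrt n)$
and Theorem~3 gives $D\sim(\log n)^2/(16n)$. The bound (\ref{eq:KHJ}) is of
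order $n^{-1/2}$. If instead $p_i=i/(n+1)$, then $\theta\to2/3$ and
$$D=\tfrac12\log3-\tfrac13+O(1/n),$$
with limit approximately $0.216$. Here (\ref{eq:KHJ}) tends to infinity, the
upper bound in (\ref{eq:ZH}) tends to about $10.1$, and (\ref{eq:main1}) to
about $0.49$.

\medskip\noindent
{\em Example 3. }
Since $p_*\leq1$, all three theorems can be applied knowing only the mean and
variance of $S$. They therefore cover sums of dependent indicators whose
generating polynomial has only real zeros, because such a sum has the law of a
sum of independent indicators; see \cite{Pitman}. For instance, let $S$ count
the red balls in a sample of size $bN$, drawn without replacement from $N$
balls of which $aN$ are red, with $a,b\in(0,1)$ fixed. Then
$1-\theta=(1-a)(1-b)N/(N-1)$, and
$$D=\tfrac12\psi(a+b-ab)+O(1/N).$$

\subsection{Proofs}

Below, $P^{(i)}$ and $P^{(ij)}$ are the laws of $S-X_i$ and $S-X_i-X_j$. They
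are log-concave, being convolutions of Bernoulli laws. We write
$\nabla g(k)=g(k)-g(k-1)$.

\medskip\noindent
{\em Proof of Proposition 1. }
Let $P_t$ be the law of $S_t$, let $\rho_t$ be its score function, and put
$f_t=P_t/\Po_{t\la}$. Differentiating the generating function $G(1+t(\zeta-1))$
shows that $t\,\partial_tP_t(k)=kP_t(k)-(k+1)P_t(k+1)$. Also,
$t\,\partial_t\log\Po_{t\la}(k)=k-t\la$ has mean zero under $P_t$. So, for
$0<t<1$, summation by parts gives
$$t\frac{d}{dt}D(P_t\|\Po(t\la))
=\sum_{k=0}^{n-1}(k+1)P_t(k+1)\log\frac{f_t(k+1)}{f_t(k)}=\Phi(S_t),$$
because $f_t(k+1)/f_t(k)=1+\rho_t(k)$. The relative entropy on the left is
continuous at $t=1$ and tends to zero as $t\to0$ by Theorem~1. Integrating
gives the result.
\qed

\medskip\noindent
{\em Proof of Proposition 2. }
Conditioning on $X_i$ shows that $P(k)\Gamma_i(k)=-\nabla P^{(i)}(k)$. Since
$(k+1)P(k+1)=\sum_ip_iP^{(i)}(k)$ and $P=P^{(i)}-p_i\nabla P^{(i)}$, we have
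$$(k+1)P(k+1)-\la P(k)=\sum_ip_i^2\,\nabla P^{(i)}(k),$$
which is the first claim.

Now fix $k$. Put $x=k-\la$ and $\delta_j=v_j\Gamma_j(k)$, so that
$\sum_j\delta_j=x$. For $j\neq i$ let
$c_{ij}=-\mathrm{Cov}(X_i,X_j\mid S=k)$. The relation
$P^{(i)}=P^{(ij)}-p_j\nabla P^{(ij)}$ gives
$$P(k)\,[\Gamma_i(k)-\Gamma_j(k)]=(p_j-p_i)\,\nabla^2P^{(ij)}(k).$$
On the other hand, conditioning on $X_i$ and $X_j$ gives
$$v_iv_j\nabla^2P^{(ij)}(k)=E\big[(X_i-p_i)(X_j-p_j)\,1_{\{S=k\}}\big]
=P(k)\,(\delta_i\delta_j-c_{ij}).$$
Hence $v_iv_j[\Gamma_i(k)-\Gamma_j(k)]=(p_j-p_i)(\delta_i\delta_j-c_{ij})$.
Summing over $j\neq i$ and dividing by $v_i$, we arrive at the identity
\begin{equation}
\sigma^2\Gamma_i(k)-x=\Gamma_i(k)\sum_{j\neq i}(p_j-p_i)\delta_j
-\frac1{v_i}\sum_{j\neq i}(p_j-p_i)c_{ij}.
\label{eq:key}
\end{equation}

We bound the two sums using classical consequences of log-concavity; compare
\cite{Efron}. First,
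$$c_{ij}=\frac{v_iv_j}{P(k)^2}
\big[P^{(ij)}(k-1)^2-P^{(ij)}(k-2)P^{(ij)}(k)\big]\geq0 .$$
As $X_i$ has zero conditional covariance with $S$,
$$\sum_{j\neq i}c_{ij}=\mathrm{Var}(X_i\mid S=k)
=(p_i+\delta_i)(q_i-\delta_i)\leq v_i\big(1+|\Gamma_i(k)|\big).$$

Second, the conditional odds of $X_j=1$ given $S=k$ are
$p_jP^{(j)}(k-1)/(q_jP^{(j)}(k))$, so every $\Gamma_j$ is nondecreasing.
It follows that $\sum_jv_j|\Gamma_j(k)-\Gamma_j(l)|=|k-l|$ for all $l$. Since
$E\Gamma_j(S)=0$,
$$\sum_j|\delta_j|\leq\sum_jv_jE|\Gamma_j(k)-\Gamma_j(S)|=E|k-S|
\leq|x|+\sigma .$$
Substituting these two bounds and $|p_j-p_i|\leq p_*$ in (\ref{eq:key}) gives
(\ref{eq:lin}).
\qed

\medskip\noindent
{\em Proof of Proposition 3. }
Let $Y=S-\la$, and abbreviate $\rho(S)$ and $\Gamma_i(S)$ to $\rho$ and
$\Gamma_i$. The mean of $P^\#$ is $E[S(S-1)]/\la=\la-\theta$, so
$E[\rho Y]=-\theta$. Since $|X_i-p_i|\leq1$, we have Bennett's bound
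\begin{equation}
\log Ee^{\pm sY}\leq\sigma^2(e^s-1-s),\qquad s\geq0 .
\label{eq:Bennett}
\end{equation}
Applying the variational formula for relative entropy to the functions
$k\mapsto-s(k-\la)$,
$$D(P^\#\|P)\geq\sup_{s\geq0}\big[s\theta-\sigma^2(e^s-1-s)\big]
=\sigma^2\phi\Big(1+\frac{\theta}{\sigma^2}\Big).$$
Together with (\ref{eq:phi1}), this proves (\ref{eq:Philow}).

For (\ref{eq:Phiup}), assume $\epsilon\leq1/256$, and let $\lesssim$ denote
inequality up to an absolute constant. Put
$$\ell=-\frac{\theta Y}{\sigma^2},\qquad V=\frac{\theta^2}{\sigma^2},\qquad
Q=\ell\rho-\frac{\ell^2}{2}-\frac{\ell^3}{6}.$$
Then $E[\ell\rho]=E\ell^2=V$. From $|EY^3|\leq\sigma^2$,
$EY^4\leq3\sigma^4+\sigma^2$ and $\theta\leq p_*$, we get
\begin{equation}
|E\ell^3|\leq\epsilon V,\qquad E\ell^4\leq4\epsilon V\leq1,\qquad
EQ\leq\tfrac12V+\tfrac16\epsilon V .
\label{eq:mom}
\end{equation}
We compare $\phi(1+\rho)$ with $Q$ separately on the event
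$A=\{|Y|\leq1/(4\epsilon)\}$ and on its complement.

\smallskip\noindent
{\em On $A$. }
Let $M=|Y|+\sigma+1$. Since $\epsilon\sigma=\sqrt{\epsilon p_*}\leq1/16$, we
have $\epsilon M\leq1/2$. Then (\ref{eq:lin}) gives
$|\Gamma_i|\leq2(|Y|/\sigma^2+\epsilon)$, and a second application of it gives
$$\Big|\Gamma_i-\frac{Y}{\sigma^2}\Big|\leq
2\epsilon\Big(1+\frac{M|Y|}{\sigma^2}\Big).$$
As $\rho=-\la^{-1}\sum_ip_i^2\Gamma_i$, the difference $|\rho-\ell|$ is at most
$\theta$ times the right side. Since $E[M^2Y^2]\leq12\sigma^4+6\sigma^2$,
\begin{equation}
E[(\rho-\ell)^2\,1_A]\lesssim\theta^2\epsilon^2(1+\sigma^{-2})
=\epsilon V(p_*+\epsilon)\lesssim\epsilon V .
\label{eq:res}
\end{equation}
Also, $|\ell|\leq\epsilon|Y|\leq1/4$ on $A$. Therefore
\begin{align*}
\phi(1+\rho)&=\phi(1+\ell)+(\rho-\ell)\log(1+\ell)
+(1+\ell)\,\phi\Big(\frac{1+\rho}{1+\ell}\Big)\\
&\leq Q+2\ell^4+2(\rho-\ell)^2,
\end{align*}
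where we used $\phi(1+\ell)\leq\frac12\ell^2-\frac16\ell^3+\ell^4$,
$|\log(1+\ell)-\ell|\leq\ell^2$, and (\ref{eq:phi1}). By (\ref{eq:mom}) and
(\ref{eq:res}),
\begin{equation}
E[(\phi(1+\rho)-Q)\,1_A]\lesssim\epsilon V .
\label{eq:good}
\end{equation}

\noindent
{\em Off $A$. }
By (\ref{eq:Bennett}) and (\ref{eq:phi2}),
$\Pr(|Y|>a)\leq2(1+a/\sigma^2)^{-a/2}$ for $a>0$. Take $a=1/(4\epsilon)$, and
note that $1/(8\epsilon)\geq16+1/(16\epsilon)$. Then
$$\Pr(A^c)\leq2\Big(1+\frac1{4p_*}\Big)^{-1/(8\epsilon)}
\leq2\,(4p_*)^{16}\Big(\frac45\Big)^{1/(16\epsilon)}
\lesssim(\epsilon p_*)^{16}.$$
Since $\theta/(1-\theta)=\sum_ip_i^2/\sigma^2\geq\epsilon p_*$, we have
$\theta\geq\epsilon p_*/2$. Hence
$\epsilon V=\epsilon^2\theta^2/p_*\geq(\epsilon p_*)^4/4$, and so
$\Pr(A^c)^{1/4}\lesssim\epsilon V$.

By (\ref{eq:phi1}) and Young's inequality,
$\phi(1+\rho)-Q\lesssim1+|\rho|^{3/2}+|\ell|^3$. By (\ref{eq:K}),
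$$E\rho^2\leq\frac{p_*\theta}{\la(1-p_*)}
=\epsilon\theta\,\frac{1-\theta}{1-p_*}\leq\frac{1-\theta}{1-p_*},$$
and the last ratio is at least one. H\"older's inequality now yields
\begin{align}
E[(\phi(1+\rho)-Q)\,1_{A^c}]
&\lesssim\Pr(A^c)^{1/4}\big[1+(E\rho^2)^{3/4}+(E\ell^4)^{3/4}\big]\nonumber\\
&\lesssim\epsilon V\Big(\frac{1-\theta}{1-p_*}\Big)^{3/4}.
\label{eq:bad}
\end{align}
Adding (\ref{eq:good}), (\ref{eq:bad}) and the bound on $EQ$ in
(\ref{eq:mom}), and using $\la V=\theta^2/(1-\theta)$, we obtain
(\ref{eq:Phiup}).
\qed

\begin{thebibliography}{99}

\bibitem{ALY} J.A. Adell, A. Lekuona and Y. Yu.
Sharp bounds on the entropy of the Poisson law and related quantities.
{\em IEEE Trans. Inform. Theory}, 56, 2010. arXiv:1001.2897.

\bibitem{BCV} J.-B. Baillon, R. Cominetti and J. Vaisman.
A sharp uniform bound for the distribution of sums of Bernoulli trials.
{\em Combin. Probab. Comput.}, 25, 2016. arXiv:0806.2350.

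\bibitem{Ball} K. Ball. Cube slicing in ${\mathbb R}^n$.
{\em Proc. Amer. Math. Soc.}, 97:465--473, 1986.

\bibitem{BHJ} A.D. Barbour, L. Holst and S. Janson.
{\em Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BCG1} S.G. Bobkov, G.P. Chistyakov and F. G\"otze.
Non-uniform bounds in the Poisson approximation with applications to
informational distances I.
{\em IEEE Trans. Inform. Theory}, 65:5283--5293, 2019.

\bibitem{BCG2} S.G. Bobkov, G.P. Chistyakov and F. G\"otze.
Non-uniform bounds in the Poisson approximation with applications to
informational distances II.
{\em Lith. Math. J.}, 59, 2019. arXiv:1906.09156.

\bibitem{BV} I.S. Borisov and I.S. Vorozheikin.
Accuracy of approximation in the Poisson theorem in terms of the $\chi^2$
distance. {\em Siberian Math. J.}, 49, 2008.

\bibitem{DW} L. D\"umbgen and J.A. Wellner.
The density ratio of Poisson binomial versus Poisson distributions.
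arXiv:1910.03444, 2019.

\bibitem{Efron} B. Efron. Increasing properties of P\'olya frequency functions.
{\em Ann. Math. Statist.}, 36:272--279, 1965.

\bibitem{Haagerup} U. Haagerup. The best constants in the Khintchine
inequality. {\em Studia Math.}, 70:231--283, 1981.

\bibitem{HJK} P. Harremo\"es, O. Johnson and I. Kontoyiannis.
Thinning and information projections. arXiv:1601.04255, 2016.

\bibitem{HR} P. Harremo\"es and P.S. Ruzankin.
Rate of convergence to Poisson law in terms of information divergence.
{\em IEEE Trans. Inform. Theory}, 50:2145--2149, 2004.

\bibitem{Kav} I. Kavvadias.
Thinning operation via the Poisson--F\"ollmer process. arXiv:2608.02927, 2026.

\bibitem{KHJ} I. Kontoyiannis, P. Harremo\"es and O. Johnson.
Entropy and the law of small numbers.
{\em IEEE Trans. Inform. Theory}, 51:466--472, 2005.

\bibitem{MMR} M. Madiman, J. Melbourne and C. Roberto.
Bernoulli sums and R\'enyi entropy inequalities. arXiv:2103.00896, 2021.

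\bibitem{Pitman} J. Pitman.
Probabilistic bounds on the coefficients of polynomials with only real zeros.
{\em J. Combin. Theory Ser. A}, 77:279--303, 1997.

\bibitem{Yu} Y. Yu.
Monotonic convergence in an information-theoretic law of small numbers.
{\em IEEE Trans. Inform. Theory}, 55, 2009. arXiv:0810.5203.

\bibitem{Z} V. Zacharovas.
Poisson approximation in $\chi^2$ distance by Chen--Stein approach.
arXiv:2109.04982, 2021.

\bibitem{ZH} V. Zacharovas and H.-K. Hwang.
A Charlier--Parseval approach to Poisson approximation and its applications.
{\em Lith. Math. J.}, 50, 2010. arXiv:0810.4756.

\end{thebibliography}

\end{document}
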